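\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\leaf}{\mathcal{Z}}
\newcommand{\slopes}{\mathbb{S}}
\newcommand{\spa}{\mathfrak{sp}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{S}
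\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Geometry and Rigidity of Generic Second-Order Equations with the Einstein-Weyl Property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\pagestyle{plain}

\begin{abstract}
I study scalar second-order equations in three variables whose characteristic conformal structure is Einstein-Weyl on every solution. Berjawi, Ferapontov, Kruglikov and Novikov conjectured that a generic equation of this kind is rigid, in that a contact transformation removes all dependence on the independent variables, the unknown function and its gradient. I prove this conjecture. Cartan's method reduces it to the vanishing of one torsion tensor, which the Monge-Amp\`ere invariant of the equation subjects to a linear constraint. The monodromy of hyperelliptic curves of genus 3 then forces the whole tensor to vanish.

I also show that, for analytic equations with non-zero Monge-Amp\`ere invariant, the Weyl covector need not be assumed to depend locally on the solution. It does so automatically.
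\end{abstract}

\maketitle

\section*{Introduction}
\subsection{Rigidity}
This paper concerns the contact geometry of integrable equations
\begin{equation}\label{eq:PDE}
  F\left(x^i, u, \frac{\partial u}{\partial x^i}, \frac{\partial^2 u}{\partial x^i \partial x^j}\right) = 0, \qquad i,j = 1,2,3 .
\end{equation}
When the symbol of \eqref{eq:PDE} is non-degenerate, it puts a conformal structure on each solution. The equation has the \emph{Einstein-Weyl property} if this structure always carries an Einstein-Weyl connection. This is the geometric form of dispersionless integrability: Calderbank and Kruglikov \cite{CK} showed that it is equivalent to the existence of a dispersionless Lax pair with spectral parameter.

The equations that involve second derivatives alone, called \emph{Hirota} equations, are well understood. Such an equation is a hypersurface in the Lagrangian Grassmannian $\LG(3,6)$. Ferapontov, Hadjikos and Khusnutdinova \cite{FHK} proved that the Hirota equations integrable by hydrodynamic reductions form a 21-dimensional family, on which $\Sp(6)$ acts with an open orbit. Ferapontov and Kruglikov \cite{FK} identified this notion of integrability with the Einstein-Weyl property. Cl\'ery and Ferapontov \cite{CF} then found the equation representing the open orbit. It is the \emph{master equation}
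\begin{equation}\label{eq:master}
  \vartheta\left(\frac{\partial^2 u}{\partial x^i \partial x^j}\right) = 0 ,
\end{equation}
where $\vartheta$ is a genus 3 theta constant with even characteristic.

The general equation \eqref{eq:PDE} was taken up by Berjawi, Ferapontov, Kruglikov and Novikov \cite{BFKN}. Holding $x$, $u$ and the first derivatives fixed turns \eqref{eq:PDE} into a Hirota equation, the \emph{frozen} equation, and freezing preserves the Einstein-Weyl property. So the integrable equations \eqref{eq:PDE} may be regarded as deformations of integrable Hirota equations. Call \eqref{eq:PDE} \emph{generic} if its frozen equation has no infinitesimal symmetry in $\spa(6)$. For integrable equations this says exactly that the frozen equation lies in the open orbit.

\begin{question}\label{que:rigidity}
  Can a generic equation with the Einstein-Weyl property depend in an essential way on the 1-jet of the unknown function?
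\end{question}

The \emph{rigidity conjecture} of \cite{BFKN} is that it cannot. That paper gives an integrability test and classifications of several special families, but to my knowledge the conjecture has remained open. The main result here proves it, for smooth real equations as well as holomorphic ones.

\begin{theorem}\label{thm:intro rigidity}
  Let \eqref{eq:PDE} be a non-degenerate equation with the Einstein-Weyl property, generic at a 2-jet $z$. Then near $z$ it is contact equivalent to its own frozen equation. After complexifying, it is therefore contact equivalent to an analytic continuation of the master equation \eqref{eq:master}.
\end{theorem}

Genericity cannot be dropped (Example \ref{ex:Poisson}), and nothing is claimed here about the non-generic orbits.

In Theorem \ref{thm:intro rigidity} the Weyl covector is taken to be a function of finitely many derivatives of the solution. One could ask for less, namely that each solution separately admit some Weyl covector. The second result shows that this gives nothing new.

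\begin{theorem}\label{thm:intro locality}
  Let \eqref{eq:PDE} be analytic and non-degenerate, with nowhere vanishing Monge-Amp\`ere invariant. If the conformal structure of every local analytic solution admits an Einstein-Weyl connection near each point, then one such connection is given by a function of the 3-jet of the solution.
\end{theorem}

\subsection{Method}
The approach comes from McMillan's work on parabolic equations \cite{McMillan}. There a second-order equation is encoded in a $G$-structure, whose torsion is split into irreducible representations and interpreted one component at a time. A component with values in $\Sym^4_0$ obstructs the Monge-Amp\`ere property, and the vanishing of suitable components gives normal forms. For non-degenerate symbol the invariant in $\Sym^4_0$ appears in Boillat's characterization of Monge-Amp\`ere equations \cite{Boillat} (see also \cite{GMM}). In three variables it is a binary octic, and binary octics also organize Smith's study of integrable Hirota equations \cite{Smith}.

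For a generic equation the structure group reduces to the scalars, so it gives no help in decomposing the torsion. The new point is that a discrete group can do this job. The master equation is invariant under a Zariski dense subgroup of $\Sp(6)$. By analytic continuation, the space of torsion tensors compatible with integrability is invariant under that subgroup, and hence under all of $\Sp(6)$. This use of large monodromy is familiar from Hodge theory. Since the torsion lies in an irreducible representation, it only remains to find \emph{one} incompatible value, and the Monge-Amp\`ere invariant provides it.

In Section \ref{sec:EW}, I give the definitions and recall, with proofs, two facts from \cite{BFKN} about the Weyl covector and freezing. In Section \ref{sec:equivalence}, I set up the equivalence problem for generic equations and show that a 64-component torsion tensor is the only obstruction to Hirota form. In Section \ref{sec:MA}, I derive the constraint imposed by the Monge-Amp\`ere invariant. Theorem \ref{thm:intro rigidity} is proved in Section \ref{sec:rigidity} and Theorem \ref{thm:intro locality} in Section \ref{sec:locality}.

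\section{Equations with the Einstein-Weyl Property}\label{sec:EW}

\subsection{Definition and Examples}
The ground field $\K$ is $\R$ or $\CC$, and over $\CC$ smooth means holomorphic. Everything is local. The indices $i,j,k,l$ run from 1 to 3, the indices $a,b$ run from 1 to 6, and repeated indices are summed. The jet coordinates are $x^i, u, p_i, p_{ij}, \ldots$, the total derivatives are $D_i$, and $r$ denotes the symmetric matrix $(p_{ij})$.

\begin{definition}
  A \emph{non-degenerate equation} is a hypersurface $E = \{F = 0\}$ in $J^2(\K^3,\K)$ whose symbol is invertible. The \emph{symbol} is the symmetric matrix $g^{ij}$ defined by $F_r(\dot r) = g^{ij}\dot r_{ij}$.
\end{definition}

Indices are raised and lowered with $g$. A \emph{null covector} is a $\xi \in \CC^3$ with $\langle \xi,\xi\rangle = g^{ij}\xi_i\xi_j = 0$. Let $E_k \subset J^k$ be the prolongation of $E$. For $k \geq 3$, the fibers of $E_k \to E_{k-1}$ are affine spaces modelled on the trace-free symmetric $k$-tensors. Over $\CC$, these tensors are spanned by the powers $\xi^k$ of null covectors.

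On a solution, $g_{ij}$ is a metric, and each covector $\omega$ determines a torsion-free connection $\mathbb{D}$ with $\mathbb{D}g = \omega\otimes g$. The trace-free symmetric part of its Ricci tensor is
\begin{equation}\label{eq:W}
  W_{ij} = \left[\Ric_{ij} + \tfrac12 \nabla_{(i}\omega_{j)} + \tfrac14 \omega_i\omega_j\right]_0 .
\end{equation}
Here $\nabla$ and $\Ric$ belong to $g$, and $[\,\cdot\,]_0$ denotes the trace-free part. The pair $(g,\omega)$ is \emph{Einstein-Weyl} if $W = 0$.

\begin{definition}\label{def:EW}
  The equation $E$ has the \emph{Einstein-Weyl property} at $z \in E$ if, for some $k \geq 3$, there are smooth functions $\omega_i$, defined near a point of $E_k$ over $z$, for which $W$ vanishes identically on the part of $E_{k+1}$ where it is defined.
\end{definition}

The conformal class of $g$ is dual to the characteristic variety. So the Einstein-Weyl property is independent of the defining function $F$, and is preserved by contact transformations.

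Let $M = J^1(\K^3,\K)$, and let $C = \K^6$ be the vector space with coordinates $y = (x,p)$ and symplectic form $\varpi = dx^i\wedge dp_i$. With $s = u - \frac12 p_ix^i$, the contact form of $M$ is
\[ \theta = du - p_i\,dx^i = ds + \tfrac12\varpi(y,dy), \qquad d\theta = \varpi . \]
The form $dy$ identifies each contact plane with $C$. A 2-jet is then a pair $(m,L)$, where $m \in M$ and $L = \{dp_i = p_{ij}dx^j\}$ is a point of the Lagrangian Grassmannian $\LG(C)$. Write $L_0$ for the plane $r = 0$.

Two groups of contact transformations will be used often. The \emph{translations}, which add constants to $x$ and affine functions of $x$ to $u$, are transitive on $M$ and act trivially on $\LG(C)$. The group $\Sp(C)$ acts linearly on $y$, fixes $s$, and acts on $\LG(C)$ in the usual way.

\begin{definition}
  The \emph{frozen equation} of $E$ at $m$ is the hypersurface
  \[ Z_m = \{ L : (m,L) \in E \} \subset \LG(C) , \]
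  identified with the Hirota equation $M\times Z_m$. The equation $E$ is \emph{generic} at $(m,L)$ if no non-zero element of $\spa(C)$ is tangent to $Z_m$ in a neighborhood of $L$.
\end{definition}

\begin{definition}
  The \emph{Monge-Amp\`ere invariant} at a point of $E$ is the quartic form
  \[ V(\xi) = F_{rr}(\xi^2,\xi^2) \]
  on the cone of null covectors.
\end{definition}

A change of defining function only rescales $V$. Forms of degree $d$ on the null cone make up the irreducible $\SO(3,\CC)$-representation $\Sym^d_0$. After parameterizing the cone, they are the binary forms of degree $2d$. The invariant $V$ vanishes identically just for Monge-Amp\`ere equations \cite{Boillat,GMM}, in parallel with \cite[Theorem 4.3]{McMillan}. Only the definition of $V$ is needed below.

\begin{example}[Dispersionless KP]
  The Hirota equation $p_{13} - \frac12p_{11}^2 - p_{22} = 0$ has the Einstein-Weyl property, and $V = -\xi_1^4$. It is not generic, as it is preserved by translation of $p_{33}$.
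\end{example}

\begin{example}[Poisson equations]\label{ex:Poisson}
  Every equation $\Delta u = f(x,u,p)$ has the Einstein-Weyl property, with $g$ flat and $\omega = 0$. Its frozen equations are $\Sp(C)$-equivalent to the Laplace equation, so it is contact equivalent to a Hirota equation only if it is linearizable. This fails for $\Delta u = u^2$, whose contact symmetry algebra is finite dimensional.
\end{example}

\subsection{The Weyl Covector}
Let $\Gamma^k_{ij}$ be the Christoffel symbols of $g$, let $\Box = g^{kl}D_kD_l$, and let
\[ \Omega_i = -2g_{ij}g^{kl}\Gamma^j_{kl} = 2g_{ij}D_kg^{jk} + D_i\log\det(g_{jk}) \]
be the covector introduced in \cite{FK}. Up to terms quadratic in first derivatives of $g$, the Ricci tensor is $-\frac12\Box g_{ij} - \frac12D_{(i}\Omega_{j)}$. So, writing $\omega = \Omega + \varphi$, equation \eqref{eq:W} becomes
\begin{equation}\label{eq:W split}
  W_{ij} = \tfrac12\left[D_{(i}\varphi_{j)}\right]_0 + N_{ij},
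\end{equation}
where
\begin{align}
  N_{ij} & = W^0_{ij} + \left[-\tfrac12\Gamma^k_{ij}\varphi_k + \tfrac12\Omega_{(i}\varphi_{j)} + \tfrac14\varphi_i\varphi_j\right]_0 , \label{eq:N}\\
  W^0_{ij} & = \left[\tfrac12 g_{ik}g_{jl}\Box g^{kl} + Q_{ij}(Dg,Dg)\right]_0 . \label{eq:W0}
\end{align}
The coefficients of the quadratic form $Q$ are rational functions of $g$, with denominators powers of $\det g$. Its exact form will not matter.

Fourth derivatives of $u$ enter $W^0$ only through $g^{kl}p_{ijkl}$, and the equation $D_iD_jF = 0$ expresses this in terms of 3-jets. Thus $W^0$ is a function on $E_3$, and it is a polynomial of degree at most 2 on each fiber of $E_3 \to E$.

The two parts of the next lemma are due to \cite{BFKN}.

\begin{lemma}\label{lem:freezing}
  Suppose that $E$ has the Einstein-Weyl property at $z$. Then, near $z$:
  \begin{enumerate}
    \item There is a function $\varphi$ on $E$ so that $W$ vanishes for $\omega = \Omega + \varphi$ on all of $E_3$.
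    \item Every frozen equation of $E$ satisfies $W^0 = 0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that $\varphi = \omega - \Omega$ is a function on $E_k$ with $k \geq 3$. Differentiate $W = 0$ along the fiber of $E_{k+1}\to E_k$ in the direction $\xi^{k+1}$, with $\xi \neq 0$ null. Only the first term of \eqref{eq:W split} contributes, and it gives
  \[ \left[\xi_{(i}\dot\varphi_{j)}\right]_0 = 0 , \]
  where $\dot\varphi$ is the derivative of $\varphi$ in the direction $\xi^k$. A tensor of rank at most 2 is not a non-zero multiple of $g$, so $\dot\varphi = 0$. As the $\xi^k$ span, $\varphi$ is locally a function on $E_{k-1}$. By induction it is locally a function on $E$. Now $W$ is polynomial on the fibers of $E_3\to E$, so it vanishes on the whole of each fiber.

  The terms of $W$ containing $\varphi$ are at most linear in third derivatives. So the quadratic part of $W^0$ vanishes on trace-free cubic tensors. This quadratic part involves only derivatives of $F$ with respect to $r$, and it is the tensor $W^0$ of the frozen equation.
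\end{proof}

In particular, a Hirota equation has the Einstein-Weyl property if and only if $W^0 = 0$. I call the corresponding hypersurfaces of $\LG(C)$ \emph{integrable}.

\section{The Equivalence Problem for Generic Equations}\label{sec:equivalence}

\subsection{Integrable Hypersurfaces}
Let $\J$ be the space of 2-jets of non-degenerate hypersurfaces in the complex Lagrangian Grassmannian. It is a smooth connected variety of dimension $6+5+15 = 26$. The published results that I rely on are collected in the following theorem.

\begin{theorem}\label{thm:known}
  \leavevmode
  \begin{enumerate}
    \item {\upshape(\cite{FHK,FK})} A non-degenerate hypersurface, written as a graph, is integrable if and only if it satisfies an involutive system that gives all third derivatives as rational functions of first and second derivatives, regular where $\det g \neq 0$. Thus the 2-jet lifts of integrable hypersurfaces are the 5-dimensional leaves of an algebraic foliation of $\J$, which is defined over $\R$ and invariant under $\Sp(6,\CC)$.
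    \item {\upshape(\cite{CF})} The period matrices of hyperelliptic curves of genus 3 form a hypersurface in the Siegel half space, locally cut out by an even theta constant. This hypersurface is non-degenerate at its general point and is integrable.
    \item {\upshape(\cite{ACampo})} The monodromy group of the family of hyperelliptic curves of genus 3 contains the principal congruence subgroup of level 2 in $\Sp(6,\Z)$.
  \end{enumerate}
\end{theorem}

By (1), an integrable hypersurface is analytic and is determined by its 2-jet at one point. Call a leaf \emph{generic} if no non-zero element of $\spa(6,\CC)$ is everywhere tangent to it. The transitivity in the next lemma is the open orbit theorem of \cite{FHK,CF}. What matters here is the last statement.

\begin{lemma}\label{lem:leaves}
  The generic leaves are permuted transitively by $\Sp(6,\CC)$, and one of them contains an open piece of $\{\vartheta = 0\}$. For any generic leaf $\leaf$, the action map $\Sp(6,\CC)\times\leaf\to\J$ is a local biholomorphism, and the stabilizer of $\leaf$ is Zariski dense in $\Sp(6,\CC)$.
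\end{lemma}
\begin{proof}
  For $j \in \J$ on the leaf $\leaf$, the action gives a linear map of 21-dimensional spaces,
  \begin{equation}\label{eq:normal map}
    \spa(6,\CC) \longrightarrow T_j\J/T_j\leaf .
  \end{equation}
  A vector field that preserves a foliation, and is tangent to a leaf at one point, is tangent to that leaf everywhere. So $\leaf$ is generic if and only if \eqref{eq:normal map} is an isomorphism. This proves the claim about the action map. It also shows that the generic leaves fill a Zariski open, hence connected, subset of $\J$. The sets $\Sp(6,\CC)\cdot\leaf$ partition this subset into open sets, so there is at most one of them.

  Let $\Theta$ be the non-degenerate locus in one connected component of the hypersurface of hyperelliptic period matrices. It is connected, so it lifts into a single leaf $\leaf$. It is invariant under the monodromy group, so $\leaf$ is stabilized by the congruence subgroup of level 2. That subgroup contains the matrices
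  \[ \begin{pmatrix} 1 & 2B \\ 0 & 1\end{pmatrix}, \qquad \begin{pmatrix} 1 & 0 \\ 2B & 1\end{pmatrix} \]
  for all symmetric integer matrices $B$. Its Zariski closure therefore contains two opposite unipotent radicals, and these generate $\Sp(6,\CC)$.

  The elements of $\spa(6,\CC)$ tangent to $\leaf$ form a subspace invariant under the stabilizer of $\leaf$, and so form an ideal. This ideal is proper, since $\Sp(6,\CC)$ is transitive on the Grassmannian. Hence it is zero, and $\leaf$ is generic. The stabilizers of the other generic leaves are conjugate to that of $\leaf$.
\end{proof}

\subsection{The Structure Equations}\label{sec:structure}
For the rest of this section, suppose that $E$ is generic at $(m_0,L)$ and that its frozen equations are all integrable. Put $Z = Z_{m_0}$. If $\K = \R$, the map \eqref{eq:normal map} is defined over $\R$, so the complexification of $Z$ also lies in a generic leaf.

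Choose a smooth section $m \mapsto L(m) \in Z_m$ through $L$, and consider the 2-jet of $Z_m$ at $L(m)$. The action of $\Sp(C)$ on the lift of $Z$ is a local diffeomorphism onto the $\K$-points of $\J$. So this 2-jet is also a 2-jet of $\gamma(m)Z$, for a unique smooth map
\[ \gamma\colon M \longrightarrow \Sp(C), \qquad \gamma(m_0) = 1 , \]
defined near $m_0$. Integrable hypersurfaces with a common 2-jet agree, and so, near $(m_0,L)$,
\begin{equation}\label{eq:gamma}
  E = \{ (m,L') : L' \in \gamma(m)Z \} .
\end{equation}

The form $\theta$ and the $C$-valued form $\eta = \gamma^{-1}dy$ make up a coframing of $M$, adapted to $E$. It satisfies
\begin{equation}\label{eq:structure}
  d\theta = \tfrac12\varpi_{ab}\,\eta^a\wedge\eta^b, \qquad d\eta \equiv -S(\eta)\wedge\eta \pmod{\theta} ,
\end{equation}
where the \emph{slope}
\[ S\colon M \longrightarrow \slopes = \Hom(C,\spa(C)) \]
is defined by $\gamma^{-1}d\gamma \equiv S(\eta)$ modulo $\theta$.

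As a representation of $\Sp(C)$, the space $\slopes \cong C\otimes\Sym^2C$ splits as
\begin{equation}\label{eq:decomposition}
  \slopes = \slopes'\oplus\mathbb{T}, \qquad \slopes' \cong \Sym^3C\oplus C .
\end{equation}
The three summands $\Sym^3C$, $C$ and $\mathbb{T}$ are absolutely irreducible, of dimensions 56, 6 and 64. The elements of $\slopes'$ have the form
\begin{equation}\label{eq:trivial slope}
  S(w)w' = c(w,w') + \varpi(v,w')\,w + \varpi(w,w')\,v ,
\end{equation}
where $v \in C$ and $\varpi(c(\cdot,\cdot),\cdot)$ is totally symmetric.

\begin{definition}
  The \emph{torsion} $T$ of $E$ is the component of $S$ in $\mathbb{T}$.
\end{definition}

The same representation carries the torsion of a contact projective structure \cite{Fox}. The other components of the slope depend on the choice of coordinates, as the next lemma shows.

\begin{lemma}\label{lem:normalize}
  Let $m \in M$ and $S' \in \slopes'$. There is a contact transformation taking $m$ to the origin, and taking $E$ to an equation of the form \eqref{eq:gamma} with the same $Z$, with $\gamma(0) = 1$, and with slope $S(m)+S'$ at the origin.
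\end{lemma}
\begin{proof}
  A translation followed by $\gamma(m)^{-1}$ does this for $S' = 0$. Now give $y$ weight 1 and $s$ weight 2, and let $X_a$ be the lift of $\partial/\partial y^a$ to the contact distribution. The contact vector field with generating function $H$ has components $v^a = dy^a(v)$ given by $v^a\varpi_{ab} = -X_bH$. It acts on contact planes by the matrix $(X_bv^a)$. This matrix is the sum of a scalar, which acts trivially on $\LG(C)$, and an element of $\spa(C)$, which $\varpi$ identifies up to sign with $X_{(a}X_{b)}H$.

  Take $H$ of weight 3, so that $H$ is the sum of a cubic form in $y$ and $s$ times a linear form $\ell(y)$. Then $X_{(a}X_{b)}H$ is linear in $y$, and so defines an element of $\slopes$. The time one flow fixes the origin, acts there as the identity on the contact plane, and adds this element to the slope.

  The resulting map $\Sym^3C^*\oplus C^*\to\slopes$ is equivariant. It sends a cubic form to its Hessian, and it sends $s\ell$ to $2\ell_{(a}X_{b)}s \neq 0$. So it is non-zero on both summands, and its image is $\slopes'$.
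\end{proof}

\begin{proposition}\label{prop:flat}
  If $T$ vanishes identically, then $E$ is contact equivalent near $(m_0,L)$ to the Hirota equation $M\times Z$.
\end{proposition}
\begin{proof}
  The slope has the form \eqref{eq:trivial slope}. With $\mu = \varpi(v,\eta)$, equation \eqref{eq:structure} becomes
  \[ d\eta \equiv \mu\wedge\eta - 2v\,d\theta \pmod{\theta} . \]
  Replace $\eta$ by $\eta + 2v\theta$, which has the same restriction to the contact planes, and put $\Pi = \frac12\varpi_{ab}\eta^a\wedge\eta^b$. Then there are 1-forms $\beta^a$ and $\nu$ so that
  \[ d\eta^a = \mu\wedge\eta^a + \beta^a\wedge\theta, \qquad d\theta = \Pi + \nu\wedge\theta . \]
  The contact planes have dimension 6, so modulo $\theta$, wedging with $\Pi$ is injective on 1-forms and on 2-forms. From $d^2\theta = 0$ one finds $(2\mu - \nu)\wedge\Pi \equiv 0$, and so one may take $\nu = 2\mu$. From $d^2\eta^a = 0$,
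  \[ d\mu\wedge\eta^a \equiv \beta^a\wedge\Pi \pmod\theta . \]
  For any constants $t_a$, multiply this by $t_a$, sum, and wedge with $t_b\eta^b$. The result is $(t_b\eta^b)\wedge(t_a\beta^a) \equiv 0$. It follows that $\beta^a \equiv \kappa\eta^a$ for a single function $\kappa$. After replacing $\mu$ by $\mu - \kappa\theta$,
  \[ d\eta^a = \mu\wedge\eta^a, \qquad d\theta = \Pi + 2\mu\wedge\theta . \]

  Now $d\mu\wedge\eta^a = 0$ for every $a$, so $d\mu = 0$, and $\mu = dh$ locally. The forms $\tilde\eta = e^{-h}\eta$ and $\tilde\theta = e^{-2h}\theta$ satisfy
  \[ d\tilde\eta = 0, \qquad d\tilde\theta = \tfrac12\varpi_{ab}\,\tilde\eta^a\wedge\tilde\eta^b . \]
  So there are coordinates $\tilde y, \tilde s$ in which $\tilde\eta = d\tilde y$ and $\tilde\theta = d\tilde s + \frac12\varpi(\tilde y,d\tilde y)$. These are contact coordinates, and on each contact plane $d\tilde y = e^{-h}\gamma^{-1}dy$. By \eqref{eq:gamma}, they take $E$ to $M\times Z$.
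\end{proof}

\section{The Monge-Amp\`ere Invariant as an Obstruction}\label{sec:MA}

\subsection{A Divisibility Condition}
For a null covector $\xi$, let $\delta_\xi$ denote differentiation along the fibers of $E_3\to E$ in the direction $\xi^3$. For $z_3 \in E_3$, define the quintic form
\[ P_{z_3}(\xi) = \xi^i\xi^j\,\delta_\xi W^0_{ij} \]
on the null cone.

\begin{lemma}\label{lem:divisible}
  With $\varphi$ held fixed,
  \begin{equation}\label{eq:variation of N}
    \xi^i\xi^j\,\delta_\xi N_{ij} = P_{z_3}(\xi) + \tfrac34V(\xi)\langle\xi,\varphi\rangle .
  \end{equation}
  If $E$ has the Einstein-Weyl property, then $P_{z_3}$ is the product of $V$ and a linear form, for every $z_3$.
\end{lemma}
\begin{proof}
  Let $h^{ij}$ be the derivative of $g^{ij}$ with respect to $r$ in the direction $\xi^2$, so that $h^{ij}\xi_i\xi_j = V(\xi)$. Then
  \[ \delta_\xi D_kg^{ij} = \xi_kh^{ij}, \qquad \delta_\xi D_kg_{ij} = -\xi_kh_{ij} . \]
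  Since $\xi$ is null,
  \[ \xi^i\xi^j\,\delta_\xi\Gamma^k_{ij} = \tfrac12V(\xi)\,\xi^k, \qquad \xi^i\,\delta_\xi\Omega_i = 2V(\xi) , \]
  and trace terms do not contribute. Substituting in \eqref{eq:N} gives \eqref{eq:variation of N}.

  Now let $\varphi$ be the function on $E$ given by Lemma \ref{lem:freezing}. Then $\delta_\xi D_i\varphi_j$ is a multiple of $\xi_i$, so it is killed by contraction with $\xi^i$. Applying $\xi^i\xi^j\delta_\xi$ to $W_{ij} = 0$ shows that \eqref{eq:variation of N} vanishes.
\end{proof}

Suppose next that $E$ contains the 2-jet $o$ at which $x$, $u$, $p$ and $r$ all vanish. Write $r_k = (p_{ijk})$ and $r_{kl} = (p_{ijkl})$. For any function $f$ on $J^2$, at the points over $o$,
\begin{equation}\label{eq:total derivatives}
\begin{aligned}
  D_kf & = f_r(r_k) + f_{x^k}, \\
  D_kD_lf & = f_r(r_{kl}) + f_{rr}(r_k,r_l) + f_{x^kr}(r_l) + f_{x^lr}(r_k) + f_{p_i}p_{ikl} + f_{x^kx^l} .
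\end{aligned}
\end{equation}
In particular, the 3-jet $o_3$ defined by
\[ p_{ijk} = -\tfrac15\left(g_{ij}F_{x^k} + g_{ik}F_{x^j} + g_{jk}F_{x^i}\right) \]
lies in $E_3$.

\begin{lemma}\label{lem:linear}
  Expand $F = F_0(r) + y^aF_a(r) + O(|y|^2+|u|)$. Then $P_{o_3}$ is a linear function of the 2-jets of the $F_a$ at $r = 0$. Its coefficients are rational functions of the 3-jet of $F_0$, regular where $\det g \neq 0$.
\end{lemma}
\begin{proof}
  Apply \eqref{eq:total derivatives} to $g^{ij}$ and to $F$, and substitute in \eqref{eq:W0}. The terms of $W^0$ quadratic in the $p_{ijk}$ involve only $F_0$. The terms linear in the $p_{ijk}$ each contain exactly one factor that is a derivative of some $F_a$. The remaining terms are killed by $\delta_\xi$. Since $o_3$ is itself linear in the $F_a$, the claim follows.
\end{proof}

\subsection{Admissible Slopes}
In this subsection all spaces are complexified. Let $\mathcal{U} \subset \J$ be the set of 2-jets at $L_0$ for which $g^{33} \neq 0$ and $V \neq 0$. It is open and dense among the 2-jets at $L_0$. Each $j \in \mathcal{U}$ determines an integrable hypersurface, with a unique defining function $f$ of the form $p_{33}$ minus a function of the other $p_{ij}$. By Theorem \ref{thm:known}, the 3-jet of $f$ is a holomorphic function of $j$.

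For $S \in \slopes$, consider an equation
\[ F = f\left(\gamma(m)^{-1}r\right) = 0 , \]
where $\gamma(0) = 1$ and $\gamma$ has slope $S$ at the origin. The functions $F_a$ are the derivatives of $f$ along the vector fields $-S(\partial/\partial y^a)$ on $\LG(C)$. So by Lemma \ref{lem:linear}, the quintic $P_{o_3}$ depends only on $j$ and $S$. It is holomorphic in $j$ and linear in $S$. Denote it by $P_{j,S}$.

\begin{definition}
  A slope $S$ is \emph{admissible} at $j \in \mathcal{U}$ if $P_{j,S}$ is divisible by $V$. The space of such slopes is denoted $A_j$.
\end{definition}

The quintics on the null cone, modulo multiples of $V$, form a holomorphic vector bundle of rank $11 - 3 = 8$ over $\mathcal{U}$. The spaces $A_j$ are the kernels of a holomorphic bundle map from $\mathcal{U}\times\slopes$ to this bundle. The next proposition is the only place where the map needs to be evaluated.

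\begin{proposition}\label{prop:proper}
  For every $j \in \mathcal{U}$, the space $A_j$ is a proper subspace of $\slopes$.
\end{proposition}
\begin{proof}
  Let $\alpha$ be an infinitesimal rotation of covectors for the symbol $g$ of $j$, and let $\ell = \ell_kx^k$ be a linear form. Using $\GL(3) \subset \Sp(6)$, consider
  \[ F = f\left(e^{\ell\alpha}\,r\,{}^t\!e^{\ell\alpha}\right) . \]
  At $o$, the derivatives $F_{x^k}$ and $F_{p_i}$ vanish, so $o_3$ is given by $p_{ijk} = 0$. The derivatives $F_{p_ir}$ vanish too, and so do the $F_{x^kr}$, because $\alpha$ preserves $g$. On the other hand,
  \[ F_{x^krr}(\xi^2,\xi^2) = \ell_k\,(\alpha V)(\xi), \qquad\text{where } (\alpha V)(\xi) = \frac{d}{dt}\Big|_{t=0}V(e^{t\alpha}\xi) . \]

  By \eqref{eq:total derivatives}, the $D_kg$ are homogeneous linear in the $p_{ijk}$, so the term $Q$ of \eqref{eq:W0} contributes nothing to $P_{o_3}$. The equation $D_iD_jF = 0$ has no term linear in the $p_{ijk}$, so the elimination of fourth derivatives contributes nothing either. The only linear term of $\Box g^{ij}$ is $2g^{kl}(g^{ij})_{x^kr}(r_l)$, and therefore
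  \[ P_{o_3}(\xi) = \langle\ell,\xi\rangle\,(\alpha V)(\xi) . \]

  Suppose that all slopes are admissible. Choose $\ell$ so that the binary quadratic $\langle\ell,\xi\rangle$ has no root in common with the binary octic $V$. Then $V$ divides $\alpha V$ for every $\alpha$, so $V$ spans a 1-dimensional subrepresentation of $\Sym^4_0$. This is impossible, because $\Sym^4_0$ is irreducible of dimension 9.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

The following theorem, together with Lemma \ref{lem:leaves}, contains Theorem \ref{thm:intro rigidity}.

\begin{theorem}\label{thm:rigidity}
  Let $E$ be a non-degenerate equation, generic at $z = (m_0,L)$. The following are equivalent:
  \begin{enumerate}
    \item $E$ has the Einstein-Weyl property at $z$.
    \item Near $z$, the frozen equations of $E$ are integrable and the torsion $T$ vanishes identically.
    \item The hypersurface $Z_{m_0}$ is integrable near $L$, and $E$ is contact equivalent near $z$ to the Hirota equation $M\times Z_{m_0}$.
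  \end{enumerate}
\end{theorem}

The proof uses the admissibility conditions at all points of a leaf at once. For a generic leaf $\leaf$, let
\[ \mathcal{P} = \{ (\sigma,j) \in \Sp(6,\CC)\times\leaf : \sigma j \in \mathcal{U} \} , \]
where $\leaf$ carries its leaf topology, and let
\[ A(\leaf) = \{ S \in \slopes_\CC : \sigma S \in A_{\sigma j} \text{ for all } (\sigma,j) \in \mathcal{P} \} . \]

\begin{lemma}\label{lem:monodromy}
  The complex manifold $\mathcal{P}$ is non-empty and connected, and $A(\leaf)$ is a proper $\Sp(6,\CC)$-subrepresentation of $\slopes_\CC$.
\end{lemma}
\begin{proof}
  The pairs $(\sigma,j)$ for which $\sigma j$ lies over $L_0$ form a principal bundle over $\leaf$. Its group is the stabilizer of $L_0$, which is connected, so the bundle is connected. By Lemma \ref{lem:leaves}, the map $(\sigma,j)\mapsto\sigma j$ from this bundle to the 2-jets at $L_0$ is open. So $\mathcal{P}$ is obtained from the bundle by removing the proper analytic subset $g^{33} = 0$ and then the proper analytic subset $V = 0$. Hence it is non-empty and connected.

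  The set $A(\leaf)$ is a linear subspace, and it is proper by Proposition \ref{prop:proper}. Let $\lambda$ stabilize $\leaf$, and let $S \in A(\leaf)$. For any $(\sigma,j) \in \mathcal{P}$, the pair $(\sigma\lambda,\lambda^{-1}j)$ is also in $\mathcal{P}$, and therefore
  \[ \sigma\lambda S \in A_{\sigma j} . \]
  Thus $\lambda S \in A(\leaf)$. The stabilizer of a subspace is an algebraic subgroup, and by Lemma \ref{lem:leaves} the elements $\lambda$ are Zariski dense. So $A(\leaf)$ is invariant under $\Sp(6,\CC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
  Proposition \ref{prop:flat} shows that (2) implies (3). Since the Einstein-Weyl property is contact invariant, (3) implies (1).

  Assume (1). By Lemma \ref{lem:freezing}, the frozen equations are integrable, so Section \ref{sec:structure} applies. Let $\leaf$ be the generic leaf containing the lift of $Z$. Fix $m$ near $m_0$ and $S' \in \slopes'$. Use Lemma \ref{lem:normalize} to move $m$ to the origin, so that the equation has frozen equation $Z$ and slope $S = S(m)+S'$ there.

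  Take a pair $(\sigma,j) \in \mathcal{P}$ with $\sigma \in \Sp(C)$, and with $j$ the 2-jet of $Z$ at a point near $L$. Apply $\sigma$ as a contact transformation. The new equation contains $o$ and has the Einstein-Weyl property there. At the origin, its frozen equation is $\sigma Z$ and its slope is $\sigma S$. By Lemma \ref{lem:divisible},
  \begin{equation}\label{eq:admissible}
    \sigma S \in A_{\sigma j} .
  \end{equation}

  If $\K = \CC$, these pairs form a non-empty open subset of $\mathcal{P}$. If $\K = \R$, they form a non-empty totally real submanifold of maximal dimension. Condition \eqref{eq:admissible} is the vanishing of a holomorphic section of a vector bundle over the connected manifold $\mathcal{P}$. So in either case it holds on all of $\mathcal{P}$, and
  \[ S(m) + S' \in A(\leaf) \qquad\text{for every } S' \in \slopes' . \]

  It follows that $A(\leaf)$ contains both $S(m)$ and $\slopes'_\CC$. By Lemma \ref{lem:monodromy} it is a proper subrepresentation, and by \eqref{eq:decomposition} the quotient $\slopes_\CC/\slopes'_\CC$ is irreducible. Hence $A(\leaf) = \slopes'_\CC$. Therefore $T(m) = 0$, which proves (2).
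\end{proof}

\begin{corollary}
  Near a generic point, an equation with the Einstein-Weyl property has an 8-dimensional algebra of contact symmetries. In Hirota form, it is spanned by the translations and the dilation $(x,u)\mapsto(tx,t^2u)$.
\end{corollary}
\begin{proof}
  Take $E = M\times Z$. Since $Z$ has no infinitesimal symmetries, the proof of Lemma \ref{lem:normalize} shows that $H$ generates a symmetry if and only if $X_{(a}X_{b)}H = 0$. From $[X_a,X_b] = -\varpi_{ab}\partial_s$, this is equivalent to $X_aX_bH = -\frac12\varpi_{ab}H_s$. Computing $[X_a,X_b]X_cH$ in two ways,
  \[ 2\varpi_{ab}X_cH_s = \varpi_{bc}X_aH_s - \varpi_{ac}X_bH_s . \]
  For each $c$ there are $a,b$ with $\varpi_{ab} \neq 0$ and $\varpi_{ac} = \varpi_{bc} = 0$. So $X_cH_s = 0$ for all $c$, and $H_s$ is constant. Then $H$ is an affine function of $y$ and $s$, and every such function is a solution.
\end{proof}

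\section{Locality of the Weyl Covector}\label{sec:locality}

It is shown in \cite{BFKN} that, away from the Monge-Amp\`ere case, the Weyl covector is determined by the equation. In the present notation, this is because \eqref{eq:variation of N} vanishes for at most one $\varphi$ when $V \neq 0$. Call that covector, if it exists, \emph{distinguished} at $z_3$. The idea of the next proof is that any other initial value for $\varphi$ imposes too many conditions on the solution.

\begin{proof}[Proof of Theorem \ref{thm:intro locality}]
  Fix $z_3 \in E_3$, and translate its base point to $x = 0$. Let $u$ be a solution with this 3-jet, and let $\omega = \Omega+\varphi$ be any covector field on it. Denote the homogeneous terms of degree $d$ in the Taylor series of $u$ and $\varphi$ by $u_d$ and $\varphi_d$. By \eqref{eq:W split}, the part of degree $d$ of the equation $W = 0$ has the form
  \begin{equation}\label{eq:degree d}
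    \tfrac12K(\varphi_{d+1}) + R_d(u_0,\ldots,u_{d+3};\varphi_0,\ldots,\varphi_d) = 0 .
  \end{equation}
  Here $K(\psi) = [\partial_{(i}\psi_{j)}]_0$ is the conformal Killing operator of the constant metric $g(0)$. Conformal Killing fields in dimension 3 have degree at most 2, so $K$ is injective in degrees 3 and higher.

  For $d \geq 1$, the term $R_d$ is an affine function of $u_{d+3}$, with linear part depending only on $z_3$ and $\varphi_0$. Adding $(\xi\cdot x)^{d+3}/(d+3)!$ to $u_{d+3}$, with $\xi$ null, adds
  \begin{equation}\label{eq:plane wave}
    (\delta_\xi N)\,(\xi\cdot x)^d/d!
  \end{equation}
  to $R_d$.

  Suppose that $d \geq 3$ and that \eqref{eq:plane wave} equals $K(\psi)$, with $\psi$ homogeneous of degree $d+1$. For each constant vector $e$ annihilated by $\xi$, the derivative $\partial_e\psi$ is a conformal Killing field of degree $d$, and so it vanishes. Then $\psi$ is a constant covector times $(\xi\cdot x)^{d+1}$, which implies that $\xi^i\xi^j\delta_\xi N_{ij} = 0$. If $\varphi_0$ is not distinguished, then by \eqref{eq:variation of N} this fails for some $\xi$. In that case, once the lower order terms are given, the solvability of \eqref{eq:degree d} confines $u_{d+3}$ to a proper affine subspace of its possible values.

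  Let $B \subset E_{36}$ be the set of 36-jets for which the equations \eqref{eq:degree d} with $d \leq 33$ have a solution with $\varphi_0$ not distinguished. The terms $\varphi_0,\varphi_1,\varphi_2$ depend on $3+9+18 = 30$ parameters, and together with $u$ they determine the higher $\varphi_d$. For each value of these parameters, the equations with $3 \leq d \leq 33$ impose at least 31 independent conditions on the jet of $u$. So $B$ meets each fiber of $E_{36}\to E_3$ in a semialgebraic set of positive codimension, and $B$ has empty interior.

  The equations \eqref{eq:degree d} are rational in finitely many derivatives of $F$, and polynomial in the other variables. By the Tarski-Seidenberg theorem, $B$ is a semianalytic subset of $E_{36}$. Having empty interior, it is nowhere dense.

  By the Cauchy-Kovalevskaya theorem, any 36-jet outside the closure of $B$ is the jet of an analytic solution. The jets of this solution at nearby points also avoid $B$. So its Weyl covector is $\Omega+\varphi$, with $\varphi$ distinguished at every nearby point. In particular, the distinguished covector exists on a dense subset of $E_3$. Since $V \neq 0$, divisibility by $V$ is a closed condition and the quotient is analytic. So the distinguished covector exists everywhere, and defines an analytic function $\varphi^*$ on $E_3$. The tensor $W$ for $\omega = \Omega+\varphi^*$ vanishes on a dense set of jets, and hence identically.
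\end{proof}

Consequently, for an analytic equation and a generic point at which $V \neq 0$, one more condition may be added to Theorem \ref{thm:rigidity}: that every local solution with 2-jets near $z$ admit some Einstein-Weyl connection in its conformal class.

\section{Further Directions}
The equations whose frozen equations have continuous symmetries remain to be classified. Lemma \ref{lem:divisible} and Proposition \ref{prop:proper} apply to all of them with $V \neq 0$. But the structure group is then larger, the orbit of the frozen equation may change from point to point, and the stabilizer of a leaf need not be Zariski dense. The partial classifications in \cite{BFKN} would be the natural test cases.

For Monge-Amp\`ere equations the obstruction used here vanishes, and one would have to look at the next order. A promising class is the Euler-Lagrange equations of first-order Lagrangians. The integrable translation invariant Lagrangians again have an open orbit, described by modular forms \cite{FO}, so a similar monodromy argument may be available.

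\begin{thebibliography}{99}

\bibitem{ACampo}
N.~A'Campo.
\newblock Tresses, monodromie et le groupe symplectique.
\newblock {\em Comment. Math. Helv.}, 54:318--327, 1979.

\bibitem{BFKN}
S.~Berjawi, E.~V. Ferapontov, B.~Kruglikov, and V.~Novikov.
\newblock Second-order PDEs in 3D with Einstein-Weyl conformal structure.
\newblock {\em Ann. Henri Poincar\'e}, 23:2579--2609, 2022.

\bibitem{Boillat}
G.~Boillat.
\newblock Sur l'\'equation g\'en\'erale de Monge-Amp\`ere \`a plusieurs variables.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 313:805--808, 1991.

\bibitem{CK}
D.~M.~J. Calderbank and B.~Kruglikov.
\newblock Integrability via geometry: dispersionless differential equations in three and four dimensions.
\newblock {\em Comm. Math. Phys.}, 382:1811--1841, 2021.

\bibitem{CF}
F.~Cl\'ery and E.~V. Ferapontov.
\newblock Dispersionless Hirota equations and the genus 3 hyperelliptic divisor.
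\newblock {\em Comm. Math. Phys.}, 376:1397--1412, 2020.

\bibitem{FHK}
E.~V. Ferapontov, L.~Hadjikos, and K.~R. Khusnutdinova.
\newblock Integrable equations of the dispersionless Hirota type and hypersurfaces in the Lagrangian Grassmannian.
\newblock {\em Int. Math. Res. Not.}, 2010(3):496--535, 2010.

\bibitem{FK}
E.~V. Ferapontov and B.~Kruglikov.
\newblock Dispersionless integrable systems in 3D and Einstein-Weyl geometry.
\newblock {\em J. Differential Geom.}, 97:215--254, 2014.

\bibitem{FO}
E.~V. Ferapontov and A.~V. Odesskii.
\newblock Integrable Lagrangians and modular forms.
\newblock {\em J. Geom. Phys.}, 60:896--906, 2010.

\bibitem{Fox}
D.~J.~F. Fox.
\newblock Contact projective structures.
\newblock {\em Indiana Univ. Math. J.}, 54:1547--1598, 2005.

\bibitem{GMM}
J.~Gutt, G.~Manno, and G.~Moreno.
\newblock Completely exceptional 2nd order PDEs via conformal geometry and BGG resolution.
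\newblock {\em J. Geom. Phys.}, 113:86--103, 2017.

\bibitem{McMillan}
B.~B. McMillan.
\newblock Geometry and conservation laws for a class of second-order parabolic equations I: Geometry.
\newblock arXiv preprint, October 2018.

\bibitem{Smith}
A.~D. Smith.
\newblock Integrable $\GL(2)$ geometry and hydrodynamic partial differential equations.
\newblock {\em Comm. Anal. Geom.}, 18:743--790, 2010.

\end{thebibliography}
\end{document}
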